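\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\tm}{\tilde M}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lieh}{\mathfrak h}
\newcommand{\liel}{\mathfrak l}
\newcommand{\lien}{\mathfrak n}
\newcommand{\lieu}{\mathfrak u}
\newcommand{\liez}{\mathfrak z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Conformal self-coverings]{The Lichnerowicz problem for non-invertible conformal maps of Lorentzian manifolds}
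\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed smooth Lorentzian manifold of dimension at least three which admits a non-injective conformal immersion into itself is locally conformal to a plane wave. If it is not conformally flat, its universal cover is globally conformal to a plane wave, a finite cover is a nilmanifold bundle over the circle, and the map is affine and expanding along the fibres.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the semigroup of conformal immersions $f:M\to M$, where $(M,g)$ is a closed connected Lorentzian manifold of dimension $n\geq3$. All objects are of class $C^\infty$, and conformal flatness is always meant locally. Such an immersion is a finite covering. If its degree exceeds one, it multiplies total volume, so it preserves no metric in the conformal class. It is thus an \emph{essential} transformation, and one would like to know which geometries admit one.

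For Riemannian manifolds, both kinds of essential maps are understood. By the theorem of Ferrand and Obata \cite{Fe,Ob}, conjectured by Lichnerowicz, an essential group of conformal diffeomorphisms exists only on the round sphere. The non-invertible case belongs to the ``generalized Lichnerowicz problem'' of \cite{BHM,MMP}, and leads to Euclidean space forms. The Lorentzian Lichnerowicz conjecture, which goes back to \cite{DG}, predicts that an essential conformal group forces conformal flatness. The results in this direction assume analyticity \cite{FM,MP,DFMPZ}, an action of a simple Lie group \cite{Pe}, or local homogeneity \cite{LT,Me}.

We solve the non-invertible Lorentzian problem in every dimension, with none of these assumptions. The answer is not conformal flatness. Recall that a \emph{plane wave} is a metric on $\R^n$ of the form
\begin{equation}\label{eq.brinkmann}
2\,du\,dv+\langle R(u)y,y\rangle\,du^2+|dy|^2,\qquad y\in\R^{n-2},
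\end{equation}
with $R(u)$ symmetric. It is conformally flat exactly when the trace-free part $R_0$ of $R$ vanishes identically. We shall meet plane waves in the following form. Given an alternating form $\Omega$ on $\R^{n-2}$, let $N$ be the group $\R^{n-2}\times\R$ with product $(x,v)(x',v')=(x+x',v+v'+\frac12\Omega(x,x'))$. It is abelian, or the product of a Heisenberg group and an abelian group. Given a smooth family $(A_u)_{u\in\R}$ of Euclidean products on $\R^{n-2}$, the $N$-invariant metric
\begin{equation}\label{eq.rosen}
2\,du\,\theta+A_u(dx,dx),\qquad \theta=dv-\tfrac12\Omega(x,dx),
\end{equation}
on $\R\times N$ is globally isometric to a plane wave (Section \ref{sec.normal}). We call the lightlike hypersurfaces $\{u\}\times N$, and their images in a quotient, the \emph{fronts}.

\begin{theorem}\label{thm.main}
Let $(M,g)$ be a closed connected Lorentzian manifold of dimension $n\geq3$ admitting a non-injective conformal immersion $f:M\to M$. Then $M$ is locally conformal to a plane wave. If $M$ is not conformally flat, then $n\geq4$ and:
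\begin{enumerate}
\item The universal cover of $M$ is conformally diffeomorphic to $\R\times N$ with a metric \eqref{eq.rosen}.
\item The group $\pi_1(M)$ normalizes $N$ and meets it in a lattice $\Lambda$. A finite cover of $M$ fibres over the circle, with the fronts $\Lambda\backslash N$ as fibres.
\end{enumerate}
\end{theorem}

The conformal curvature is allowed to vanish on an open set. It is enough that it be nonzero at one point for the whole manifold to have this form. The map itself is just as rigid.

\begin{theorem}\label{thm.map}
In Theorem \ref{thm.main}, assume that $M$ is not conformally flat. Then the lifts of $f$ normalize $N$, some iterate of $f$ expands the fronts uniformly, and $f$ induces a bijection $\bar f$ of the space of fronts. Exactly one of the following holds.
\begin{enumerate}
\item The map $\bar f$ has finite order, and an iterate of $f$ lifts to a homothety of \eqref{eq.rosen} preserving every front.
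\item The map $\bar f$ is smoothly conjugate to an irrational rotation, and the Weyl tensor vanishes nowhere.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $M$ be a closed connected Lorentzian manifold of dimension $n\geq3$ which is not conformally flat. If $n=3$, or $M$ is not aspherical, or $\pi_1(M)$ is not virtually polycyclic, then every conformal immersion $M\to M$ is a diffeomorphism.
\end{corollary}

Both cases of Theorem \ref{thm.map} occur. For the first, take $\Omega=0$ and any $1$-periodic family $A_u$. Then $(u,x,v)\mapsto(u,2x,4v)$ is a conformal self-covering of $\R^n/\Z^n$. So in each dimension $n\geq4$ there is an infinite-dimensional family of curved examples.

For the second, put $\epsilon=3+2\sqrt2$, and embed $\Z[\sqrt2]$ as a lattice $\Lambda_0\subset\R^2$ by its two real places. The metric $2\,du\,dv+\epsilon^{3u}dx_1^2+\epsilon^udx_2^2$ is not conformally flat. Divide by $\Lambda_0$ in the variables $(x_1,v)$, by $\Z$ in $x_2$, and by the homothety $(u+1,\epsilon^{-1}x_1,x_2,\epsilon v)$. If $\epsilon^t=\frac12$, the homothety $(u+t,8x_1,4x_2,8v)$ descends to the quotient, and $t$ is irrational.

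The global conclusions fail for conformally flat manifolds. For $n\geq5$, take the open set $\{(u,y)\neq0\}$ of the flat space $2\,du\,dv+dx^2+|dy|^2$, where $x\in\R$ and $y\in\R^{n-3}$. Divide it by $\Lambda_0$ in $(x,v)$ and by $(\epsilon^3u,\epsilon y,\epsilon x,\epsilon^{-1}v)$. The quotient is a torus bundle over ${\bf S}^1\times{\bf S}^{n-3}$, on which multiplication by $2$ has degree $4$. We do not classify the conformally flat examples. Our arguments use the degree throughout, and they do not settle the conjecture for diffeomorphisms.

The starting point of the proof is Frances' study of degenerating conformal immersions \cite{Fr}, which we apply in spirit to the inverse branches of $f^k$. We borrow from it the holonomy sequences, their effect on the exponential map, and the vanishing of curvature along contracted directions. The branches need not be equicontinuous, so the theorems of \cite{Fr} do not apply directly. Section \ref{sec.polynomial} provides a substitute: the frames in which the curvature is polynomial along a lightlike hyperplane form a relatively compact family. In Section \ref{sec.group}, counting preimages in this family produces a nilpotent Lie group acting on the universal cover. The passage from a tower of coverings to a connected group is reminiscent of \cite{FW,vL}. Section \ref{sec.orbits} uses Lyapunov exponents to show that the orbits are hypersurfaces, and Section \ref{sec.proofs} concludes. Plane waves were previously singled out by essentiality under a homogeneity assumption \cite{AG,LMZ}; for their compact quotients, see \cite{HKMZ,LT,Me}.

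\section{Algebraic and geometric background}

\subsection{Subgroups of the conformal group}\label{sec.algebra}

Equip $\R^{1,n-1}$ with the form $2uv+|x|^2$, and let $e_u,e_v$ be the two null coordinate vectors. Put
$$\ell_0=\R e_v,\qquad H=\ell_0^\perp,\qquad E=\{u=v\}.$$
The hyperplane $E$ is Euclidean, and $K={\rm O}(E)\times{\rm O}(E^\perp)$ is a maximal compact subgroup of the Lorentz group. All auxiliary norms are taken $K$-invariant.

Write $\mathfrak o(2,n)=\lien^-\oplus\mathfrak{co}(1,n-1)\oplus\lien^+$, with $\lien^-=\R^{1,n-1}$ the translations. The stabilizer of the origin in ${\rm PO}(2,n)$ is $P={\rm CO}(1,n-1)\ltimes N^+$, where $N^+$ consists of the maps
$$n_Y(\xi)=\frac{\xi+\langle\xi,\xi\rangle Y}{\Delta_Y(\xi)},\qquad \Delta_Y(\xi)=1+2\langle Y,\xi\rangle+\langle Y,Y\rangle\langle\xi,\xi\rangle .$$
The differential of $n_Y$ at $\xi$ is $\Delta_Y(\xi)^{-1}$ times a Lorentz transformation.

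Let $\lieu$ be the Lie algebra of null rotations fixing $e_v$, and $\liez$ that of $\{n_{te_v}\}$. The algebra $\lieu\oplus\liez$ is abelian and centralizes $\ell_0$. Moreover $[\lieu,H]\subset\ell_0$ and $[\liez,H]\subset\lieu$. For $a,c>0$ let $D(a,c)$ be the map $(u,x,v)\mapsto(au,cx,c^2v/a)$. Its adjoint action multiplies $\lieu$ by $c/a$ and $\liez$ by $1/a$. The elements
$$q=m\,D(a,c)\,e^{\rho+\zeta},\qquad m\in K,\ m\ell_0=\ell_0,\quad \rho\in\lieu,\quad\zeta\in\liez,$$
form a closed subgroup $Q\subset P$, which normalizes $\lieh:=H\oplus\lieu$. Since $\R^{1,n-1}=E\oplus\ell_0$, the Iwasawa decomposition gives
\begin{equation}\label{eq.iwasawa}
P=K\cdot\{n_Y\mid Y\in E\}\cdot Q .
\end{equation}

\subsection{The Cartan bundle and the curvature}

Let $\tm$ be the universal cover of $M$ and $\Gamma=\pi_1(M)$. Let $\pi:B\to\tm$ be the normal Cartan bundle, a principal $P$-bundle with Cartan connection $\omega$ (see \cite{Sh} or \cite[Section 3]{Fr}). A \emph{frame} $b\in B$ determines a conformal isomorphism $\iota_b:\R^{1,n-1}\to T_{\pi(b)}\tm$. The Lie group $\Conf(\tm)$ acts freely and properly on $B$, preserving $\omega$ \cite{Ko}. We write $\exp(b,\xi)$ for the time-one flow of $\omega^{-1}(\xi)$ starting at $b$. If $h$ is conformal and $h(b)=b'p$ with $p\in P$, then
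\begin{equation}\label{eq.exp}
h(\exp(b,\xi))=\exp(b',(\Ad p)\xi)\,p ,
\end{equation}
each side being defined when the other is. A subset of $B$ is called \emph{bounded} if it is relatively compact modulo $\Gamma$.

Let $W$ be the Weyl tensor and $w=2$ if $n\geq4$. Let $W$ be the Cotton tensor and $w=3$ if $n=3$. We regard $W$ as a conformally invariant map from $B$ to an irreducible ${\rm O}(1,n-1)$-module $\cW$. It satisfies $W(bp)=p^*W(b)$, where $p$ acts through its linear part. There is a splitting $\cW=\bigoplus_{\beta=-2}^2\cW_\beta$ such that $D(a,c)^*$ acts on $\cW_\beta$ by $a^\beta c^{w-\beta}$, and $\lieu$ raises $\beta$ by one. If $W(b)\neq0$, its \emph{order} is the least $\beta$ with $W_\beta(b)\neq0$. The order is unchanged by $q\in Q$, and for this $\beta$,
\begin{equation}\label{eq.weight}
|W_\beta(bq)|=a^\beta c^{w-\beta}|W_\beta(b)|.
\end{equation}

For a null vector $\xi$, let $\tau(b,\xi)$ be the squared norm of the tensor induced by $W(b)(\xi,\cdot,\xi,\cdot)$ on the Euclidean space $\xi^\perp/\R\xi$. When $n=3$, use $W(b)(\xi,\cdot,\xi)$. By irreducibility of $\cW$, the function $\tau(b,\cdot)$ vanishes identically only if $W(b)=0$.

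\subsection{Changing a frame by an element of $N^+$}

\begin{lemma}\label{lem.gauge}
Let $b$ range over a bounded subset of $B$.
\begin{enumerate}
\item If $\xi$ is null and $y=2\langle Y,\xi\rangle$, then for small $t$,
$$\tau(\exp(bn_Y,t\xi),\xi)=(1+yt)^{-2w-4}\,\tau\big(\exp(b,\tfrac{t}{1+yt}\xi),\xi\big).$$
\item There are constants $Y_0,C$ with the following property. Let $Y\in E$ with $|Y|\geq Y_0$, and let $\xi\in E\cap H$ be a unit vector with $\langle Y,\xi\rangle\geq0$. Then $\exp(bn_Y,t\xi)$ is defined for all $t\geq0$, and
$$|W(\exp(bn_Y,t\xi))|\leq C(1+t^2|Y|^2)^{-w}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
In ${\rm PO}(2,n)$ write $n_Ye^{t\xi}=e^{\eta(t)}p(t)$. Here $\eta(t)=n_Y(t\xi)$, and $p(t)\in P$ has as linear part the differential of $n_Y$ at $t\xi$. Let $\gamma$ be the curve in $B$ with $\gamma(0)=b$ and $\omega(\gamma')=\eta'$. The curve $\gamma(t)p(t)$ starts at $bn_Y$ and has $\omega$-velocity $\xi$, so it equals $\exp(bn_Y,t\xi)$.

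In (1), we have $\eta(t)=t\xi/(1+yt)$. The linear part of $p(t)$ has conformal factor $(1+yt)^{-1}$ and multiplies $\xi$ by $(1+yt)^{-2}$. This gives the formula.

In (2), we have $\Delta_Y(t\xi)\geq1+t^2|Y|^2$. Since $n_Y$ preserves $E$, the linear part of $p(t)$ lies in $\Delta_Y(t\xi)^{-1}K$. Thus $\eta([0,\infty))$ has length at most $\pi/(2|Y|)$. For large $|Y|$, the curve $\gamma$ is therefore defined on $[0,\infty)$ and stays in a fixed bounded set. The estimate follows from the equivariance of $W$.
\end{proof}

\section{Degeneration of the inverse branches}\label{sec.polynomial}

Minkowski space is a plane wave, so we assume from now on that the open set $U=\{W\neq0\}\subset\tm$ is nonempty. We fix a conformal immersion $f$ of degree $d\geq2$ and a lift $F\in\Conf(\tm)$, and we put $\delta=\log d$. Define $c_k>0$ by $(F^k)^*g=c_k^2g$. For $k\geq0$ this function descends to $M$, and a change of variables gives
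\begin{equation}\label{eq.volume}
\int_M\sum_{y\in f^{-k}(x)}c_k(y)^{-n}\,d\vol(x)=\vol(M).
\end{equation}
By the Borel--Cantelli lemma, almost every $x$ satisfies
\begin{equation}\label{eq.sum}
\sum_{y\in f^{-k}(x)}c_k(y)^{-n}\leq k^2\quad\text{for all large }k.
\end{equation}

\subsection{Polynomial frames}

\begin{definition}
A frame $b$ is \emph{polynomial} if $W(b)$ is nonzero of order $1$ or $2$, and if for every $\xi\in\lieh$ the map $t\mapsto W(\exp(b,t\xi))$ is polynomial on its interval of definition.
\end{definition}

The set of polynomial frames is invariant under $Q$ and under $\Conf(\tm)$.

\begin{proposition}\label{prop.exist}
There is a polynomial frame over almost every point of $U$.
\end{proposition}

\begin{proof}
Let $x\in U$ project to a point satisfying \eqref{eq.sum}. That sum has $d^k$ terms. So there are maps $h_k\in F^{-k}\Gamma$ whose conformal factor $\mu_k$ at $x$ satisfies $\mu_k^n\leq k^2d^{-k}$. By the Cartan decomposition of the Lorentz group we can write
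$$h_k(b_k)=b_k'D(\lambda_k,\mu_k),\qquad b_k=b_k^0n_{Y_k},\qquad\lambda_k\geq\mu_k,$$
where $b_k^0$ stays in a compact part of $\pi^{-1}(x)$ and the $b'_k$ are bounded. We have $\lambda_k\leq C^k$, because $(Df)^{-1}$ is bounded. Also $W(b_k)=W(b_k^0)$ is bounded away from zero, while
$$|W_\beta(b_k)|\leq C\lambda_k^\beta\mu_k^{w-\beta}.$$
Hence $W_\beta(b_k)\to0$ for $\beta\leq0$, and $\inf\lambda_k>0$. The main task is to control $Y_k$.

\emph{Step 1: $|Y_k|\leq\lambda_k\mu_k^{-1/2}$ for large $k$.}
If $W(b)\neq0$ and $Y\neq0$, the analytic function $\tau(b,\xi)\langle Y,\xi\rangle$ is not identically zero on the null cone. By compactness, there are $\varepsilon>0$ and null vectors $\xi_k$ of norm one with $\tau(b_k^0,\xi_k)\geq\varepsilon$ and $|\langle Y_k,\xi_k\rangle|\geq\varepsilon|Y_k|$.

Consider the $r$-th derivative at $t=0$ of $\tau(\exp(b_k,t\xi_k),\xi_k)$. By Lemma \ref{lem.gauge}(1), it is a polynomial of degree $r$ in $\langle Y_k,\xi_k\rangle$. Its coefficients are bounded, and the leading one is bounded away from zero. By \eqref{eq.exp}, the same derivative is at most $C_rC^k\lambda_k^r$, with $C$ independent of $r$. Thus $|Y_k|\leq C_r'C^{k/r}\lambda_k$. Since $\mu_k$ decays exponentially, a large $r$ gives the claim.

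\emph{Step 2: high derivatives along $\lieh$ tend to zero.}
Multiply $b_k$ on the right by $n_{t_ke_v}$, with $|t_k|\leq C|Y_k|$, so that the new $Y_k$ lies in $E$. Now $h_k(b_k)=b_k'p_k$ with $p_k=n_{(t_k/\lambda_k)e_v}D(\lambda_k,\mu_k)$. By Section \ref{sec.algebra} and Step 1,
$$\|(\Ad p_k)_{|\lieh}\|\leq C(1+|t_k|/\lambda_k)\mu_k\leq C\mu_k^{1/2}.$$
Let $t$ and $\xi\in\lieh$ range over compact sets. By \eqref{eq.exp}, $\exp(b_k,t\xi)$ is defined for large $k$, and
\begin{equation}\label{eq.derivative}
|\partial_t^rW(\exp(b_k,t\xi))|\leq C_rC^k\mu_k^{r/2}.
\end{equation}
Fix $r$ so large that the right-hand side tends to zero.

\emph{Step 3: $(Y_k)$ is bounded.}
Otherwise we may assume $|Y_k|\to\infty$. Choose unit vectors $\xi_k\in E\cap H$ with $\langle Y_k,\xi_k\rangle\geq0$, and put $\phi_k(t)=W(\exp(b_k,t\xi_k/|Y_k|))$ for $t\geq0$. Lemma \ref{lem.gauge}(2) gives $|\phi_k(t)|\leq C(1+t^2)^{-w}$. By \eqref{eq.derivative}, a subsequence converges to a polynomial. This polynomial is nonzero at $0$ and tends to $0$ at infinity, which is absurd.

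A subsequence of $(b_k)$ therefore converges. Its limit has order at least $1$, and is polynomial by \eqref{eq.derivative}.
\end{proof}

\begin{proposition}\label{prop.compact}
Let $\cP\subset B/Q$ be the closure of the set of classes of polynomial frames. Then $\Gamma\backslash\cP$ is compact.
\end{proposition}

\begin{proof}
By \eqref{eq.iwasawa}, each class contains a frame $bn_Y$ with $Y\in E$ and $b$ in a fixed bounded set. Suppose this frame is polynomial and $|Y|\geq Y_0$. Then Lemma \ref{lem.gauge}(2) yields a nonzero polynomial tending to $0$ at infinity. Hence $|Y|<Y_0$.
\end{proof}

\subsection{The holonomy cocycle over $\cP$}\label{sec.cocycle}

A point $z\in\cP$ determines a null line $\ell=\ell(z)$ at $\pi(z)$, the image of $\ell_0$. Fix a Riemannian metric on $M$. For $k\in\Z$, let $a_k(z)$ be the factor by which $DF^k$ multiplies norms in $T\tm/\ell^\perp$, and write $c_k(z)=c_k(\pi(z))$. These are continuous cocycles over $F$.

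Choose a bounded $\Gamma$-equivariant Borel section $\sigma:\cP\to B$. Normalize it so that $\iota_{\sigma(z)}$ is an isometry for $g$ and sends $e_u$ to a unit vector of $T\tm/\ell^\perp$. Then
$$F^k\sigma(z)=\sigma(F^kz)q_k(z),\qquad q_k=m_kD(a_k,c_k)e^{\rho_k+\zeta_k}\in Q ,$$
and $q_{\pm1}$ are bounded. The cocycle identity gives, by induction on $|k|$,
\begin{equation}\label{eq.unipotent}
|\rho_k|\leq C\sum_i a_i/c_i,\qquad|\zeta_k|\leq C\sum_i a_i,
\end{equation}
where $i$ runs from $0$ to $k$, with $k$ excluded.

If $z$ is the class of a polynomial frame of order $\beta$, put $s=(w-\beta)/\beta$. Thus $s\in\{0,1\}$ for $n\geq4$, and $s\in\{\frac12,2\}$ for $n=3$. Since $W\circ\sigma$ is bounded, \eqref{eq.weight} shows that
\begin{equation}\label{eq.lower}
a_k(z)\,c_k(z)^s\geq\varepsilon\qquad(k\in\Z),
\end{equation}
with $\varepsilon>0$ depending only on $\Gamma z$.

The map $F$ induces a $d$-to-one covering of $\Gamma\backslash\cP$, still denoted by $f$. For an $f$-invariant probability measure $\nu$ on this space, set
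$$\chi_a(\nu)=\int\log a_1\,d\nu,\qquad\chi_c(\nu)=\int\log c_1\,d\nu.$$
The filtration $\ell\subset\ell^\perp\subset TM$ is invariant. So for ergodic $\nu$, the Lyapunov exponents of $Df$ are $2\chi_c-\chi_a$, $\chi_c$ and $\chi_a$.

\section{A nilpotent group carrying the degree}\label{sec.group}

The discrete groups $\Gamma_k=F^{-k}\Gamma F^k$, $k\geq0$, increase with $k$, and $[\Gamma_{k+1}:\Gamma_k]=d$.

\subsection{Counting bounded deck transformations}

\begin{lemma}\label{lem.count}
There is a compact set $\mathcal C\subset\Conf(\tm)$ such that, for every $\varepsilon>0$, one has $|\Gamma_k\cap\mathcal C|\geq d^ke^{-\varepsilon k}$ for all large $k$.
\end{lemma}

\begin{proof}
Call a probability measure $\nu$ on $\Gamma\backslash\cP$ \emph{balanced} if
$$\int\phi\,d\nu=\int\frac1d\sum_{f(z')=z}\phi(z')\,d\nu(z)$$
for all continuous $\phi$. Balanced measures are $f$-invariant and form a compact convex set. Its extreme points are ergodic, because the normalized restriction of a balanced measure to an invariant set is balanced.

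Take a polynomial class $z$ over a point satisfying \eqref{eq.sum}. For $z'\in f^{-k}(z)$, \eqref{eq.lower} and \eqref{eq.sum} give $a_k(z')\leq Cc_k(z')^{-s}\leq Ck^{2s/n}$. Average the uniform measures on $f^{-1}(z),\dots,f^{-k}(z)$ and pass to a limit. The result is balanced and has $\chi_a\leq0$. So there is an ergodic balanced measure $\nu$ with $\chi_a\leq0$.

The projection of $\nu$ to $M$ gives mass at most $d^{-k}$ to any set on which $f^k$ is injective. Its entropy is therefore at least $\log d$. By Ruelle's inequality \cite{Ru}, entropy is at most the sum of the positive exponents. Hence $\chi_c>0$ or $2\chi_c>\chi_a$. In both cases $\chi_a\leq\chi_c$.

Fix $\eta>0$. By Birkhoff's theorem, for large $k$ the set of $z'$ such that
$$|\log a_i(z')-i\chi_a|\leq\eta k,\qquad|\log c_i(z')-i\chi_c|\leq\eta k\qquad(0\leq i\leq k)$$
has measure at least $\frac12$. As $\nu$ is balanced, this set contains at least $d^k/2$ points of one fibre of $f^k$. At these points, \eqref{eq.unipotent} bounds $|\rho_k|$ and $|\zeta_k|$ by $T=Cke^{2\eta k}$.

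Sort these points according to the values of $(m_k,\log a_k,\log c_k)$ up to an error $1/T$, and of $(\rho_k,\zeta_k)$ up to an error $1$. There are at most $CT^{r}$ classes, with $r$ depending only on $n$. For $z',z''$ in one class, $q_k(z')^{-1}q_k(z'')$ lies in a fixed compact subset of $Q$. Fix $z''$ in a largest class. As $z'$ runs through this class, the frames $\sigma(z')q_k(z')^{-1}q_k(z'')$ are distinct in $\Gamma\backslash B$ and have the same image under $f^k$. They lift to a compact subset of $B$ independent of $k$ and $\eta$, and the lifts lie in one $\Gamma_k$-orbit. There are at least $d^k/(2CT^r)$ of them. The lemma follows, because $\Conf(\tm)$ acts properly on $B$ and $\eta$ is arbitrary.
\end{proof}

\subsection{The group $L$}

Let $L$ be the identity component of the closure of $\bigcup_k\Gamma_k$ in $\Conf(\tm)$. It is normalized by $\Gamma$ and by $F$. Let $\liel$ be its Lie algebra, and put $\Lambda=\Gamma\cap L$ and $\Phi=(\Ad F)_{|\liel}$.

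\begin{proposition}\label{prop.group}
The group $L$ is nilpotent and simply connected, $\Lambda$ is a cocompact lattice in $L$, and $F$ normalizes $\Gamma L$. Moreover $|\det\Phi|=d$, and the eigenvalues of $\Phi$ are algebraic integers, none of which is a unit.
\end{proposition}

\begin{proof}
The groups $\Lambda_k=\Gamma_k\cap L=F^{-k}\Lambda F^k$ have dense union in $L$. By the Zassenhaus lemma \cite[Chapter 8]{Ra}, there is an identity neighbourhood $\mathcal U\subset L$ such that each $\Lambda_k\cap\mathcal U$ lies in a connected nilpotent subgroup. The groups generated by these sets increase, have nilpotency class at most $\dim L$, and have dense union. So $L$ is nilpotent.

In the universal cover $\tilde L$, the preimage $\tilde\Lambda_k$ of $\Lambda_k$ is cocompact in its Zariski closure, which is connected \cite[Chapter 2]{Ra}. These groups are commensurable, so the closure does not depend on $k$. By density it is $\tilde L$. Thus $\Lambda$ is cocompact.

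Put $e=[\Lambda_1:\Lambda]\leq d$. The set $\mathcal C$ of Lemma \ref{lem.count} meets finitely many cosets of $L$ in the closure of $\bigcup\Gamma_k$. Each coset of $\Lambda$ meets a given compact set in a bounded number of points. Hence $|\Gamma_k\cap\mathcal C|\leq C[\Lambda_k:\Lambda]=Ce^k$, which forces $e=d$. It follows that $\Gamma_1=\Lambda_1\Gamma$, so $F$ normalizes $\Gamma L$. Comparing covolumes gives $|\det\Phi|=d$.

On the abelianization of $\tilde L$, the map $\Phi$ is an integer matrix with respect to the image of $\tilde\Lambda_0$. Suppose it has an eigenvalue which is a unit, with minimal polynomial $\psi$. On the quotient by the image of $\psi(\Phi)$, which is nonzero, $\Phi$ maps the lattice onto itself. The image of $\bigcup\tilde\Lambda_k$ in this quotient is then discrete, contrary to density. Now every eigenvalue of $\Phi$ on $\liel$ is a product of eigenvalues on the abelianization, and a product of algebraic integers which are not units is not a unit.

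Finally, $\pi_1(L)$ is a discrete central subgroup of $\tilde L$ which $\Phi$ maps onto itself. If it were nontrivial, $\Phi$ would have a unit eigenvalue.
\end{proof}

\subsection{Normalizations}

The group $\Gamma L$ contains $\Gamma$ cocompactly, so it acts properly on $\tm$. Since $L$ has no nontrivial compact subgroup, it acts freely. From now on we take a $\Gamma L$-invariant Riemannian metric, and we rescale $g$ to have the same volume density. Then $g$ and all the functions $a_k,c_k$, $k\in\Z$, are $\Gamma L$-invariant.

Let $j=\dim L\geq1$, and let $S$ be the distribution tangent to the $L$-orbits. We view $\liel$ as an algebra of Killing fields. The exterior product of a basis of $\liel$ is a nowhere vanishing section of $\bigwedge^jS$. Up to sign, it is preserved by $\Gamma L$ and multiplied by $d$ under $F$. So the Riemannian Jacobian satisfies
\begin{equation}\label{eq.jacobian}
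\Jac(DF^k_{|S})\asymp d^k\qquad(k\in\Z),
\end{equation}
where $\asymp$ means equality up to a uniformly bounded factor.

The map $F$ induces a homeomorphism $\bar f$ of the compact space $\cO=\Gamma L\backslash\tm$. With respect to the image of the volume of $M$, the Radon--Nikodym derivative of $\bar f^k$ is
$$J_k=c_k^nd^{-k}\qquad(k\in\Z).$$
In particular $\int J_k=\vol(M)$. We call $x\in U$ \emph{typical} if it carries a polynomial frame and if $J_k(x)\leq k^2$ for all large $|k|$. By Proposition \ref{prop.exist} and the Borel--Cantelli lemma, almost every point of $U$ is typical.

\section{The orbits of $L$ are hypersurfaces}\label{sec.orbits}

\subsection{The past of a typical point}

Let $z$ be a polynomial class over a typical point $x$. By \eqref{eq.lower},
\begin{equation}\label{eq.past}
c_{-k}(z)\to0\ \text{exponentially as }k\to+\infty,\qquad\inf_{k\geq0}a_{-k}(z)>0.
\end{equation}
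The same holds at all points $\gamma F^mz$ with $\gamma\in\Gamma$ and $m\geq0$.

\begin{lemma}\label{lem.past}
Let $z\in\cP$ satisfy \eqref{eq.past}, let $\xi\in H$ be small, and put $b=\exp(\sigma(z),\xi)$. Along some sequence $k\to+\infty$, the differential $DF^{-k}$ at $\pi(b)$ tends to zero on $\iota_b(H)$, while its norm stays bounded away from zero.
\end{lemma}

\begin{proof}
The sequence $r_k=a_{-k}/c_{-k}$ tends to infinity. Restrict to the indices $k$ with $r_k=\max_{i\leq k}r_i$. By Section \ref{sec.algebra}, $(\Ad e^{\rho+\zeta})\xi=\xi+[\rho,\xi]+[\zeta,\xi]$, with the last two terms in $\ell_0$ and $\lieu$. So \eqref{eq.unipotent} gives
$$|(\Ad q_{-k})\xi|\leq C\Big(c_{-k}+c_{-k}\sum_{i<k}\frac{r_i}{r_k}+\sum_{i<k}c_{-i}\frac{r_i}{r_k}\Big).$$
This tends to zero, the last sum by dominated convergence. By \eqref{eq.exp}, $F^{-k}(b)=b_kq_{-k}$ with $(b_k)$ bounded. The linear part of $q_{-k}$ tends to zero on $H$, by the same estimate, and has norm at least a constant times $a_{-k}$.
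\end{proof}

\subsection{The future of a typical point}

Keep $z$ and $x$ as above. Let $\mu$ be a limit of the measures $\frac1k\sum_{i<k}\delta_{f^iz}$ on $\Gamma\backslash\cP$. By \eqref{eq.lower} and typicality,
\begin{equation}\label{eq.future}
\chi_a(\mu)+s\chi_c(\mu)\geq0,\qquad n\chi_c(\mu)\leq\delta .
\end{equation}

Let $\Theta$ be the ratio between the volume element of $g_{|S}$ and the Riemannian one. It is a continuous function on $\cO$, vanishing exactly where $S$ is degenerate. If $j<n$, then \eqref{eq.jacobian} gives
\begin{equation}\label{eq.degenerate}
\Theta(F^kx)\leq Cc_k^jd^{-k}\longrightarrow0\qquad(k\to+\infty).
\end{equation}
So $S$ is degenerate over the support of $\mu$. We write $\ell'$ for the radical of $S$ wherever $S$ is degenerate. It is a null line.

\begin{lemma}\label{lem.components}
Assume $j<n$. Almost every ergodic component $\nu$ of $\mu$ satisfies one of the following:
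\begin{enumerate}
\item $\ell'=\ell$ almost everywhere, and $\chi_a=(j+1)\chi_c-\delta$.
\item $\ell'\neq\ell$ almost everywhere, $\chi_a\leq0$, and $\chi_a+(j-1)\chi_c=\delta$.
\end{enumerate}
Consequently $\chi_a(\mu)\leq(j+1)\chi_c(\mu)-\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq.jacobian}, the exponents along $S$ add up to $\delta$. Those on $S/\ell'$ all equal $\chi_c$. If $\ell'=\ell$, the exponent on $\ell'$ is $2\chi_c-\chi_a$, which gives (1). Otherwise $\ell'$ is transverse to $\ell^\perp$, and its exponent is $\chi_a$. It remains to prove $\chi_a\leq0$ in this case.

Suppose $\chi_a>0$. The function $\log\|DF_{|\ell'}\|$ is defined on $\{\Theta=0\}\subset\cO$, where $\bar f$ is invertible. By Birkhoff's theorem for $\bar f^{-1}$, there is a point $z_\infty\in\cP$ over the support of $\mu$, with base point $y$, such that $\ell'(y)$ is transverse to $\ell(z_\infty)^\perp$ and $DF^{-k}$ tends to zero on $\ell'(y)$.

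Write $z_\infty$ as a limit of points $z_i=\gamma_iF^{m_i}z$ such that $\sigma(z_i)$ converges. Since $S+\ell^\perp=T_y\tm$, the maps
$$L\times H\ni(l,\xi)\longmapsto\pi(l\exp(\sigma(z_i),\xi))$$
converge near $(1,0)$ to a submersion. So for large $i$, there is a frame $b=l\exp(\sigma(z_i),\xi)$ over $y$ with $\iota_b(H)$ transverse to $\ell'(y)$. As $L$ acts isometrically and is normalized by $F$, the conclusion of Lemma \ref{lem.past} holds for $b$. Along its sequence, $DF^{-k}$ tends to zero on $\iota_b(H)\oplus\ell'(y)=T_y\tm$, yet has norm bounded away from zero. This contradiction proves (2).

In case (2) we have $\chi_c>0\geq\chi_a$, so $(j+1)\chi_c-\delta=2\chi_c-\chi_a>\chi_a$. The last assertion follows by integration over the components.
\end{proof}

Combining the lemma with \eqref{eq.future}, we obtain for $j<n$
\begin{equation}\label{eq.key}
(j+1+s)\chi_c(\mu)\geq\delta\geq n\chi_c(\mu).
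\end{equation}
Thus $\chi_c(\mu)>0$ and $j\geq n-1-s$. Since $s\leq1$ for $n\geq4$, and $j\geq1$, we have $j\geq n-2$ in all dimensions. We now exclude $j=n$ and $j=n-2$.

\subsection{First case: $j=n$}

Here $\tm=L$ with a left-invariant metric. For a suitable $l\in L$, the map $lF$ is an automorphism of $L$. Its derivative $\Ad(lF)$ is conformal, with factor $c=d^{1/n}>1$. It has the same eigenvalues as $\Phi$, because $\Ad l$ acts trivially on the quotients of the lower central series. Their moduli are $a\leq c\leq c^2/a$ for some $a$.

If $a>1$, all the numbers $a^\beta c^{w-\beta}$ exceed $1$, so the invariant tensor $W$ vanishes. Hence $a\leq1$, and $\pm a$ is a simple real eigenvalue. It is not a unit, so $a<1$. Split $\liel$ according to the three moduli. The extreme summands are lines, and
$$a<ac<c<c^2<c^2/a<c^3/a .$$
Since brackets multiply moduli, they all vanish. Then $g$ is flat, a contradiction.

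\subsection{Second case: $j=1$ and $n=3$}

By \eqref{eq.key} we have $s=2$. So every polynomial frame over a typical point has order $1$. Let $Z$ span $\liel$. By \eqref{eq.jacobian} and \eqref{eq.past}, $Z\in\ell^\perp$ at typical points.

Lift $Z$ to $B$, and let $\phi$ be the square of $\omega(Z)$ for the Killing form. This is a function on $M$ with $\phi=d^2\phi\circ f$, so $\phi=0$. If $\kappa$ denotes the curvature form of $\omega$, then $d(\omega(Z))=[\omega(Z),\omega]-\kappa(Z,\cdot)$. In dimension three, $\kappa$ takes values in $\lien^+$ and is the Cotton tensor. So $d\phi=0$ reads $W(Z,\cdot,Z)=0$.

For a Cotton tensor of order at least $1$, the component $W_1$ is detected by $W(e,e_u,e)$, where $e$ is any spacelike vector of $H$. Hence $Z$ spans $\ell$ at typical points, and is null on all of $U$.

For a null Killing field, the $3$-form $Z^\flat\wedge dZ^\flat$ has $Z$ in its kernel, and so it vanishes. After a local $Z$-invariant rescaling, $Z^\flat=du$. In suitable coordinates with $Z=\partial_v$, the metric is then $2\,du\,dv+dy^2+h(u,y)du^2$. Its Cotton tensor is a multiple of $(du\wedge dy)\otimes du$, which has order $2$. This is a contradiction.

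\subsection{Third case: $j=n-2$ and $n\geq4$}

At every typical point, \eqref{eq.key} forces $s=1$ and $\chi_c(\mu)=\lambda:=\delta/n$. Then \eqref{eq.future} and Lemma \ref{lem.components} give $\chi_a(\mu)=-\lambda$. This holds for every limit $\mu$, so
$$c_k=e^{\lambda k+o(k)},\qquad a_k=e^{-\lambda k+o(k)}\qquad(k\to+\infty).$$
By \eqref{eq.unipotent}, $\rho_k$ stays bounded. So the Jacobian of $DF^k$ on any $(n-2)$-plane at $x$ is at most $Cc_k^{n-1}/a_k$. Using \eqref{eq.jacobian} and \eqref{eq.lower}, we get $d^k\leq Cc_k^n$, that is, $\inf_{k\geq0}J_k(x)>0$.

On a wandering set, $\sum_kJ_k$ is integrable. Hence $\bar f$ has no wandering set of positive measure in the image of $U$, and almost every point of this image is recurrent. By \eqref{eq.degenerate}, $\Theta$ vanishes on $U$. We obtain on $U$ a smooth invariant filtration
$$\ell'\subset S\subset\ell'^\perp\subset T\tm .$$
By \eqref{eq.jacobian}, the growth rates on its successive quotients are $3\lambda,\lambda,\lambda,-\lambda$ at almost every point. All are odd multiples of $\lambda$.

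\begin{fact}\label{fact.odd}
Consider a tensor product of an odd number of subquotients of this filtration and of their duals, possibly twisted by the line of metrics in the conformal class. Every continuous section of it over $U$ which is invariant under $\Gamma L$ and $F$ vanishes.
\end{fact}

Indeed, this bundle has an invariant filtration whose quotients have nonzero growth rates. The norm of an invariant section of such a quotient is a continuous function on the image of $U$ in $\cO$. Along almost every orbit it is zero, or tends to $0$ or $\infty$. By recurrence it is zero. One then descends the filtration. The same argument applies with $S^\perp$ as a factor, since $S^\perp/\ell'\simeq\ell'^\perp/S$.

We apply the fact five times.

\begin{enumerate}
\item The bracket of $\liel$ defines a section of $\bigwedge^2S^*\otimes S$. So $L$ is abelian.
\item The radical defines a map $U\to{\bf P}(\liel)$, whose differential is a section of $T^*\tm\otimes\ell'^*\otimes S/\ell'$. So $\ell'$ is locally spanned by a fixed field $V\in\liel$.
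\item The integrability tensor of $V^\perp$ vanishes. So there is locally an $\liel$-invariant metric $g'\in[g]$ with $g'(V,\cdot)=du$. It is unique up to a factor depending only on $u$.
\item For $Z,Z'\in\liel$ and $e\in V^\perp$, the derivative $e\cdot g'(Z,Z')$ is tensorial, and scales like $g'$ when $g'$ is changed. So it vanishes: the functions $g'(Z,Z')$ depend only on $u$.
\item For $Z\in\liel$ and $e\in S^\perp$, consider $dZ^\flat(\cdot,e)$, where $Z^\flat=g'(Z,\cdot)$. As $Z^\flat(e)=du(e)=0$, it too scales like $g'$. So it vanishes.
\end{enumerate}

Take local coordinates $(u,y,x,v)$ in which $\liel$ translates $(x,v)\in\R^{n-3}\times\R$ and $V=\partial_v$. Shift $x$ by a function of $(u,y)$, reparametrize $y$, and then shift $v$ by a function of $(u,y)$. In view of (3) and (4), this brings the metric to the form
$$g'=2\,du\,dv+A_u(dx,dx)+dy^2+2\,du\sum_i p_i(u,y)\,dx_i+h(u,y)\,du^2 .$$
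By (5), $\partial_yp_i=0$, so a shift of $x$ by a function of $u$ removes the $p_i$. The only curvature components of the resulting metric are those with two entries $\partial_u$. Its Weyl tensor is therefore a section of $((T\tm/\ell'^\perp)^*)^{\otimes2}\otimes{\rm End}(\ell'^\perp/\ell')$. This bundle has growth rate $2\lambda\neq0$, so the argument of Fact \ref{fact.odd} gives $W=0$ on $U$. This is a contradiction.

We have proved that $j=n-1$.

\section{Global description: proofs of Theorems \ref{thm.main} and \ref{thm.map}}\label{sec.proofs}

The quotient $L\backslash\tm$ is a simply connected $1$-manifold, which we identify with $\R$. The group $\Gamma/\Lambda$ acts on it properly and cocompactly. So it is virtually infinite cyclic, and $\cO$ is a circle or a segment. There are two possibilities (see \cite[Chapters 11 and 12]{KH}).

In the \emph{aperiodic case}, $\bar f$ has no periodic point. It is then a minimal, uniquely ergodic diffeomorphism of the circle.

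In the \emph{periodic case}, some $F_1=\gamma F^m$ with $m\geq1$ induces an increasing diffeomorphism of $\R$ with a fixed point. It commutes with the translations coming from $\Gamma$, so each of its orbits converges to a fixed point.

\subsection{The orbits are lightlike}

\begin{lemma}\label{lem.expanding}
The norm of $DF^{-k}_{|S}$ tends to zero uniformly as $k\to+\infty$. At typical points, $S=\ell^\perp$.
\end{lemma}

\begin{proof}
Let $\mu$ be as in Section \ref{sec.orbits}. In both cases above, its projection $\bar\mu$ to $\cO$ is ergodic. So almost all components of $\mu$ have the same $\chi_c$, and $0<\chi_c\leq\delta/n$ by \eqref{eq.key}. Case (2) of Lemma \ref{lem.components} would give $(n-2)\chi_c\geq\delta$, so it does not occur. Hence $\chi_a=n\chi_c-\delta\leq0$. The exponents of $S$ over $\bar\mu$ are $\chi_c$ and $2\chi_c-\chi_a$, and they are positive.

These exponents are the same for every ergodic measure of $\bar f$. In the aperiodic case there is only one such measure. In the periodic case, each of them comes from an $L$-orbit fixed by $F_1$. Its exponents are the numbers $\frac1m\log|\alpha|$, where $\alpha$ runs over the eigenvalues of $(\Ad F_1)_{|\liel}$.

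For a continuous subadditive cocycle on a compact metric space, the uniform growth rate is the supremum of the growth rates over ergodic measures \cite{Sc}. Applied to $\log\|DF^{-k}_{|S}\|$, this proves the first assertion. The second follows, because $\inf a_{-k}>0$ by \eqref{eq.past}.
\end{proof}

So the orbits in $U$ are lightlike. The next lemma carries such information across the conformally flat part.

\begin{lemma}\label{lem.continuation}
Let $Z_1,\dots,Z_r\in\liel$. If $\det(g(Z_i,Z_{i'}))$ vanishes on $U$, then it vanishes on $\tm$.
\end{lemma}

\begin{proof}
A component of $\tm\setminus\overline U$ is a conformally flat slab $I\times L$. Take a point $p$ of its boundary. The determinant vanishes to infinite order at $p$, since $p\in\overline U$. The Cartan connection is flat over a closed half-ball at $p$ in the slab. So the developing map to Minkowski space is smooth up to $p$, with invertible differential. By Liouville's theorem, the $Z_i$ become polynomial fields in this chart. The determinant becomes a polynomial times a positive smooth function, and the polynomial must be zero. Analytic continuation in flat charts covers the rest of the slab.
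\end{proof}

Applied to a basis of $\liel$, the lemma shows that every orbit is lightlike.

\begin{lemma}\label{lem.center}
There is a central element $V\in\liel$ which spans the radical of $S$ at every point, and $[\liel,\liel]\subset\R V$.
\end{lemma}

\begin{proof}
The bracket is a bounded $F$-invariant section of $\bigwedge^2S^*\otimes S$. Work at a typical point. Under $F^{-k}$, the norm of its component $\ell\otimes S/\ell\to S/\ell$ is multiplied by a factor $\asymp a_{-k}/c_{-k}^2$, which tends to infinity. So this component is zero. The components $\ell\otimes S/\ell\to\ell$ and $\bigwedge^2(S/\ell)\to S/\ell$ are then well defined. Their factor is $\asymp1/c_{-k}$, so they vanish too. Thus $\ell$, seen as a line in $\liel$, is central and contains $[\liel,\liel]$.

If $L$ is not abelian, let $V$ span $[\liel,\liel]$. It is null on $U$, hence everywhere by Lemma \ref{lem.continuation}. A null vector tangent to a lightlike hypersurface spans its radical.

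If $L$ is abelian, the radical defines an $L$-invariant map $\tm\to{\bf P}(\liel)$. Its differential is a section of $(T\tm/S)^*\otimes\ell'^*\otimes S/\ell'$. The metric $g$ pairs $T\tm/S$ with $\ell'$ and is Euclidean on $S/\ell'$, so it gives this section a norm $\phi$. One has $\phi=c_1\,\phi\circ f$. Then $\int_M\phi^n=d\int_M\phi^n$, so $\phi=0$ and the map is constant.
\end{proof}

\subsection{The normal form}\label{sec.normal}

By Lemma \ref{lem.center}, $L$ is one of the groups $N$ of the introduction, with $V=\partial_v$. A section of $\tm\to\R$ identifies $\tm$ with $\R\times N$. After rescaling by a function of $u$, and reversing $u$ if necessary,
$$g=2\,du\,(\theta+p_u(dx))+A_u(dx,dx)+h(u)\,du^2 .$$
Moving the section by $(\xi(u),\eta(u))\in N$ replaces the covector $p$ by $p+A(\xi',\cdot)-\Omega(\xi,\cdot)$. This can be made zero on $\R$ by solving a linear differential equation. A suitable $\eta$ then removes $h$. We have reached \eqref{eq.rosen}.

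To pass to \eqref{eq.brinkmann}, solve the linear matrix equation
$$2A(G'y,\cdot)=-A'(Gy,\cdot)+\Omega(Gy,\cdot)\qquad(y\in\R^{n-2}),$$
with $G(0)$ an isometry from $\R^{n-2}$ to $A_0$. Then $A_u(G(u)y,G(u)y)=|y|^2$ for all $u$. The substitution $x=G(u)y$ gives $2\,du\,dv+|dy|^2-A'(Gy,G\,dy)\,du$, plus $du^2$ times a quadratic form in $y$. Taking $v-\frac14A'(Gy,Gy)$ as new coordinate yields \eqref{eq.brinkmann}.

Since $W\not\equiv0$, we have $R_0\not\equiv0$, and so $n\geq4$. The preimage in $\Gamma$ of an infinite cyclic subgroup of $\Gamma/\Lambda$ defines a finite cover of $M$, which fibres over the circle with fibre $\Lambda\backslash N$. This proves Theorem \ref{thm.main}.

\subsection{The map on the space of fronts}

The first assertions of Theorem \ref{thm.map} follow from Proposition \ref{prop.group} and Lemma \ref{lem.expanding}. We now take $g$ to be the metric \eqref{eq.brinkmann}, so that $V^\flat=du$. An element $\phi$ of the group generated by $\Gamma$ and $F$ satisfies $\phi_*V=bV$ and $u\circ\phi=h(u)$, for a constant $b$ and a diffeomorphism $h$. Therefore $\phi^*g=b\,h'(u)\,g$. Invariance of the Weyl tensor shows that $h$ preserves the measure $\alpha=|R_0(u)|^{1/2}|du|$.

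In the aperiodic case, the zero set of $R_0$ gives a closed invariant proper subset of $\cO$, which is empty by minimality. So $W$ vanishes nowhere and $\alpha$ is smooth and positive. In the coordinate defined by $\alpha$, the map $\bar f$ is an irrational rotation.

In the periodic case, take $\phi=F_1$. The map $h$ is increasing, has a fixed point and preserves $\alpha$. So it is the identity on the nonempty open set $\{R_0\neq0\}$. The Ricci tensor of $g$ is $-\tr R(u)\,du^2$, and its conformal transformation law gives
$$\tr R(u)-h'(u)^2\tr R(h(u))=(n-2)\,(h')^{1/2}\big((h')^{-1/2}\big)''.$$
This is a third-order differential equation for $h$, of which the identity is a solution. By uniqueness, $h$ is the identity on $\R$. Thus $F_1$ preserves every front, $F_1^*g=bg$, and $\bar f^m$ is the identity. This completes the proof of Theorem \ref{thm.map}.

\begin{thebibliography}{DFMPZ}

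\bibitem[AG]{AG} D. V. Alekseevsky, A. S. Galaev, \emph{Conformally homogeneous Lorentzian spaces}, arXiv:2407.03095.

\bibitem[BHM]{BHM} M. Bridson, A. Hinkkanen, G. Martin, \emph{Quasiregular self-mappings of manifolds and word hyperbolic groups}, Compos. Math. 143 (2007).

\bibitem[DG]{DG} G. D'Ambra, M. Gromov, \emph{Lectures on transformation groups: geometry and dynamics}, Surveys in Differential Geometry 1 (1991).

\bibitem[DFMPZ]{DFMPZ} S. Dumitrescu, C. Frances, K. Melnick, V. Pecastaing, A. Zeghib, \emph{A local Lorentzian Ferrand--Obata theorem for conformal vector fields}, arXiv:2511.03713.

\bibitem[FW]{FW} B. Farb, S. Weinberger, \emph{Isometries, rigidity and universal covers}, Ann. of Math. 168 (2008).

\bibitem[Fe]{Fe} J. Lelong-Ferrand, \emph{Transformations conformes et quasi-conformes des vari\'et\'es riemanniennes compactes}, Acad. Roy. Belg. Cl. Sci. M\'em. 39 (1971).

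\bibitem[Fr]{Fr} C. Frances, \emph{D\'eg\'enerescence locale des transformations conformes pseudo-riemanniennes}, Ann. Inst. Fourier 62 (2012); arXiv:1008.2436.

\bibitem[FM]{FM} C. Frances, K. Melnick, \emph{The Lorentzian Lichnerowicz conjecture for real-analytic, three-dimensional manifolds}, arXiv:2108.07215.

\bibitem[HKMZ]{HKMZ} M. Hanounah, I. Kath, L. Mehidi, A. Zeghib, \emph{Topology and dynamics of compact plane waves}, arXiv:2309.14955.

\bibitem[KH]{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem[Ko]{Ko} S. Kobayashi, \emph{Transformation groups in differential geometry}, Springer, 1972.

\bibitem[LMZ]{LMZ} T. Leistner, L. Mehidi, A. Zeghib, \emph{Locally conformally homogeneous Lorentzian spaces}, arXiv:2602.02723.

\bibitem[LT]{LT} T. Leistner, S. Teisseire, \emph{Conformal transformations of Cahen--Wallach spaces}, arXiv:2201.12958.

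\bibitem[MMP]{MMP} G. Martin, V. Mayer, K. Peltonen, \emph{The generalized Lichnerowicz problem: uniformly quasiregular mappings and space forms}, Proc. Amer. Math. Soc. 134 (2006).

\bibitem[Me]{Me} L. Mehidi, \emph{Conformal quotients of plane waves, and Lichnerowicz conjecture in a locally homogeneous setting}, arXiv:2503.08614.

\bibitem[MP]{MP} K. Melnick, V. Pecastaing, \emph{The conformal group of a compact simply connected Lorentzian manifold}, J. Amer. Math. Soc. 35 (2022).

\bibitem[Ob]{Ob} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. 6 (1971).

\bibitem[Pe]{Pe} V. Pecastaing, \emph{Lorentzian manifolds with a conformal action of ${\rm SL}(2,\R)$}, Comment. Math. Helv. 93 (2018).

\bibitem[Ra]{Ra} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Ru]{Ru} D. Ruelle, \emph{An inequality for the entropy of differentiable maps}, Bol. Soc. Brasil. Mat. 9 (1978).

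\bibitem[Sc]{Sc} S. J. Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations 148 (1998).

\bibitem[Sh]{Sh} R. W. Sharpe, \emph{Differential geometry: Cartan's generalization of Klein's Erlangen program}, Springer, 1997.

\bibitem[vL]{vL} W. van Limbeek, \emph{Towers of regular self-covers and linear endomorphisms of tori}, arXiv:1609.06605.

\end{thebibliography}

\end{document}
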